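# Exact odd spin correlations in terms of the average magnetization for the square and the honeycomb Ising lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Every correlation $\langle\sigma_A\rangle$ of an odd number of spins is calculated in the ordered phase of the square and the honeycomb Ising lattices. The positions of the spins and the anisotropy are arbitrary. The result has the form $\langle\sigma_A\rangle=M P_A(z)/\prod_i(1-z_i^2)^n$, where $M$ is the average magnetization, $z_i=e^{-2K_i}$, and $P_A$ is a polynomial with integer coefficients. It follows from an explicit finite Pfaffian formula, proved here for all Z-invariant lattices with bounded angles. The same formula gives a convergent expansion $\langle\sigma_A\rangle=a_0M+a_1M^9+a_2M^{17}+\cdots$ near the critical point. Kaya's conjecture $\langle\sigma_1\sigma_2\sigma_3\rangle=aM+(1-a)M^9$ is then decided for every triple of sites of the two isotropic lattices. It is exact, with $a=3/4$, for three consecutive sites of a diagonal of the square lattice, and false in all other cases.

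## 1. Introduction

The planar Ising model is the basic example of a phase transition that can be followed exactly. Onsager found its free energy [1]. Yang derived the average magnetization of the square lattice [2], and Naya that of the honeycomb lattice [3]. Baxter saw that both formulas are cases of one law for Z-invariant lattices [4], and Chelkak, Izyurov and Mahfouf proved this law in general [5]. Correlations of an even number of spins are more complicated. Even the energy contains a complete elliptic integral and has a logarithmic singularity.

Odd correlations have mostly been studied one cluster at a time. Pink considered three-site correlations of the square lattice [6]. Baxter, Enting, and Baxter and Choy obtained local three-spin correlations of several planar lattices [7]. Barry and co-workers solved linear identities for the odd correlations inside particular finite clusters [8].

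Two more general approaches are close to this work. Foda, Jimbo, Miwa, Miki and Nakayashiki expressed correlations along a line as traces of vertex operators, starting from heuristic corner transfer matrix arguments [9]. Gheissari, Hongler and Park proved Pfaffian formulas for all the ratios $\langle\sigma_A\rangle/\langle\sigma_0\rangle$ on the isotropic square lattice at the critical temperature [10].

Kaya [11] proposed that the three-spin correlation entering the Callen identity is a simple function of the magnetization,

$$\langle\sigma_1\sigma_2\sigma_3\rangle=aM+(1-a)M^9, \tag{1}$$

and deduced approximate magnetization relations for the honeycomb and square lattices. Here Eq. (1) is replaced by an exact formula for every odd set of spins, throughout the ordered phase. To my knowledge, neither this formula nor the rationality of all the ratios $\langle\sigma_A\rangle/M$ was available before. No priority is claimed for the individual three-spin values used as examples.

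The fermion operators below are Kaufman's [12]. Determining local correlations from the star–triangle relation is an idea of Baxter and Enting [13], and exchange relations in the rapidities also underlie [9]. The functions $E_j$ are variants of the discrete exponentials of [14]. The main point of the derivation is that the equality of the magnetization at all sites already determines every odd correlation.

Section 2 derives the general formula. Sections 3 and 4 apply it to the honeycomb and square lattices and compare it with Eq. (1). Section 5 contains the discussion.

## 2. The odd spin correlation calculation of Z-invariant lattices

Our starting point is the known magnetization formula. Take a tiling of the plane by rhombi of unit side, with angles bounded away from zero. Colour its vertices alternately black and white. The spins sit on the black vertices, and each rhombus carries a bond along its black diagonal.

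Fix $0<k<1$ and put $k'=\sqrt{1-k^2}$. Let $\Omega$ be the complete elliptic integral of the first kind with modulus $k'$, and write

$$s(x)=\mathrm{sc}(x,k'),\qquad c(x)=\mathrm{nc}(x,k'),\qquad d(x)=\mathrm{dc}(x,k').$$

These functions satisfy

$$c^2=1+s^2,\quad d^2=1+k^2s^2,\quad s'=cd,\quad c'=sd,\quad d'=k^2sc, \tag{2}$$

$$ks(\Omega-x)=\frac1{s(x)},\quad kc(\Omega-x)=\frac{d(x)}{s(x)},\quad d(\Omega-x)=\frac{c(x)}{s(x)}. \tag{3}$$

A rhombus with angle $\theta$ at its black vertices has coupling $\sinh 2K=s(\Omega\theta/\pi)$. All averages are taken in the infinite-volume plus state. It is proved in [5, Section 1.2, "Baxter's formula"] that, at every site of every such lattice,

$$\langle\sigma_v\rangle=M=(1-k^2)^{1/8}. \tag{4}$$

To state our formula, choose a horizontal direction parallel to no side of the tiling, and orient all sides upwards. A side making an angle $\theta\in(0,\pi)$ with the horizontal has *rapidity* $\Omega\theta/\pi$.

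The net number of steps of rapidity $\alpha$ along a path depends only on its endpoints, since it vanishes around each rhombus. Each vertex therefore has integer coordinates $n_\alpha(v)$, defined up to one additive constant for each $\alpha$.

Let $A$ be a finite set of sites with $|A|$ odd, and put $\sigma_A=\prod_{v\in A}\sigma_v$. Fix the constants in any way such that, for each $v\in A$, the coordinates are non-negative and have a finite even sum. A *word* of $v$ is a sequence $(x_1,\dots,x_{2m})$ listing each $\alpha$ exactly $n_\alpha(v)$ times, in any order. Attach to it the functions

$$E_{2i+1}(x)=\frac{(-k)^{-i}\,d(x-x_{2i+1})}{\prod_{l\le 2i+1}s(x-x_l)},\qquad E_{2i+2}(x)=-\frac{(-k)^{-i}\,c(x-x_{2i+2})}{\prod_{l\le 2i+2}s(x-x_l)}, \tag{5}$$

for $0\le i<m$. For two such functions put

$$G(E,E')=\oint\frac{dx}{2\pi i}\oint\frac{dy}{2\pi i}\,E(x)E'(y)\,[s(x-y)-c(x-y)]. \tag{6}$$

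The contours are small positive circles around the rapidities that occur. The bracket is regular there, because rapidities differ by less than $\Omega$. Thus $G$ is a finite sum of residues.

**Theorem 1.** *List the sites of $A$ in decreasing lexicographic order of their coordinates, comparing the largest rapidity first. Choose a word for each site, and join the corresponding lists (5) into one list $F_1,\dots,F_{2N}$. Then*

$$\langle\sigma_A\rangle=M\ \mathrm{Pf}\big[G(F_i,F_j)\big]_{1\le i<j\le 2N}. \tag{7}$$

The proof has four steps.

**Step 1: reduction to distinct rapidities.** A *track* is a maximal chain of rhombi glued along parallel sides. Its rapidity is that of these sides. We use two standard facts.

- A finite simply connected piece of a rhombic tiling can be completed to a tiled convex polygon, without new side directions [15].
- In a tiled convex polygon, an upward path from bottom to top meets every track once. It can be swept to any such path on its right, one rhombus at a time. Each move turns two consecutive decreasing rapidities into increasing ones [16].

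A tiled convex polygon can also be enlarged in any direction. One translates it by a unit vector and tiles the strip swept out.

Complete a large piece containing $A$ to a convex polygon. Let $T_v$ be the set of tracks below $v$. Tracks of equal rapidity do not cross. Hence $T_v$ consists, for each $\alpha$, of the first $\nu_\alpha+n_\alpha(v)$ tracks of that rapidity, with $\nu_\alpha$ independent of $v$.

Enlarge the polygon so that all $\nu_\alpha\ge0$ and its top and bottom vertices are black. Let $B$ consist of the first $\nu_\alpha$ tracks for each $\alpha$. Then $|B|$ is even, and $T_v\setminus B$ carries the letters of the word of $v$.

Now perturb the rapidities slightly, making them distinct and keeping all strict inequalities. The sweep can be prolonged at both ends until it runs from the decreasing ordering of the tracks to the increasing one. This tiles a convex polygon $Q$ in which every two tracks cross. By repeated enlargements, extend $Q$ to a tiling of the plane with finitely many side directions.

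Let the piece grow and the perturbation tend to zero. Any subsequential limit of the resulting plus states is a Gibbs state of the original lattice, and by Eq. (4) it has magnetization $M$ at every site. It is stochastically dominated by the plus state and has the same one-site marginals, so it equals the plus state.

The right side of Eq. (7) is continuous in the letters of the words. It therefore suffices to prove Eq. (7) on the perturbed lattice, with the perturbed letters.

**Step 2: transfer operators.** Surround $Q$ by a large convex polygon of the tiling, with black top and bottom and with plus boundary spins. An upward path across it has $2n$ steps and $n+1$ spins. Let $Z_i,X_i$, for $0\le i\le n$, be their Pauli matrices, and put

$$\gamma_{2i-1}=Z_{i-1}X_0\cdots X_{i-1},\qquad \gamma_{2i}=X_0\cdots X_{i-1}Z_i\qquad(1\le i\le n).$$

These operators anticommute, and

$$\gamma_j^2=(-1)^j,\qquad \gamma_{2i-1}\gamma_{2i}=Z_{i-1}Z_i,\qquad \gamma_{2i}\gamma_{2i+1}=X_i. \tag{8}$$

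Consider the move that exchanges steps $j$ and $j+1$, whose rapidities differ by $\Delta$. For odd $j$ it adds a bond between two spins of the path. For even $j$ it replaces one spin by a neighbour. In both cases its transfer matrix is, up to a scalar,

$$V_j(\Delta)=e^{\kappa\gamma_j\gamma_{j+1}},\qquad \sinh2\kappa=\begin{cases}s(\Delta),&j\text{ odd},\\ ks(\Delta),&j\text{ even}.\end{cases}$$

The even case uses Eq. (3) and the dual coupling $\sinh2\kappa=1/\sinh2K$. We have $V_j(-\Delta)=V_j(\Delta)^{-1}$. The star–triangle relation [4] reads

$$V_j(\Delta)V_{j+1}(\Delta+\Delta')V_j(\Delta')\propto V_{j+1}(\Delta')V_j(\Delta+\Delta')V_{j+1}(\Delta).$$

Fix a path that follows the left boundary of $Q$. Let $|0\rangle=|{+}\cdots{+}\rangle+|{-}\cdots{-}\rangle$. Let $\langle L|$ and $|R\rangle$ be obtained from $\langle0|$ and $|0\rangle$ by applying the transfer matrices to the left and to the right of this path. Put

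$$\omega(O)=\frac{\langle L|Z_0O|R\rangle}{\langle L|R\rangle}.$$

The bottom spin $Z_0$ is a boundary spin. Hence $\omega$ gives the plus-boundary average of observables that are odd under spin reversal.

Every ordering $\pi$ of the tracks of $Q$ occurs in some sweep from the decreasing to the increasing ordering, and so in some tiling of $Q$. Let $U_\pi$ be the product of the transfer matrices up to $\pi$. Any two reduced words of a permutation are related by commutations and braid moves. By the star–triangle relation, $U_\pi$ is thus independent of the sweep up to a scalar. In particular, $\omega$ is the same for all tilings of $Q$.

Let $T$ be an even set of tracks of $Q$, and let $\pi$ begin with $T$. The vertex reached after crossing $T$ carries some spin $Z_i$ of the path. Define $\hat\sigma_T=U_\pi Z_iU_\pi^{-1}$. This operator depends only on $T$, because $Z_i$ commutes with every $V_j$ with $j\ne2i$.

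Apply Eq. (4) to a tiling that contains this vertex. As the outer polygon grows,

$$\omega(\hat\sigma_T)\longrightarrow M\qquad\text{for every even set }T. \tag{9}$$

Likewise, $\langle\sigma_A\rangle$ is the limit of $\omega(\prod_{v\in A}\hat\sigma_{T_v})$, with the factors in the order in which the sweep meets the sites.

This order may be replaced by the one in Theorem 1. If $T_v\subset T_w$, one ordering begins with both sets, so the two operators commute. Suppose instead that the sets are not nested and that $v$ is met first. Any $t\in T_v\setminus T_w$ and $t'\in T_w\setminus T_v$ exchange places between the two paths, so $t$ has the larger rapidity. Hence $v$ is also first lexicographically.

From now on we consider only orderings that begin with $B$. Let $\psi_j$ be $U_\pi\gamma U_\pi^{-1}$, where $\gamma$ belongs to the $j$th step after $B$, and let $x_j$ be the rapidity of that step. If $\pi$ continues with the word of $v$, Eq. (8) gives

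$$\hat\sigma_{T_v}=\hat\sigma_B\,\psi_1\psi_2\cdots\psi_{2m}. \tag{10}$$

The operator $\hat\sigma_B$ has square $1$ and commutes with even products of the $\psi_j$. Since $|A|$ is odd, $\prod_v\hat\sigma_{T_v}$ equals $\hat\sigma_B$ times the product of all the fermions in the list.

**Step 3: Wick's rule.** The vector $|0\rangle$ is annihilated by the $n$ operators $\gamma_{2i-1}+\gamma_{2i}$. The covector $\langle0|$ is annihilated by the $n$ operators $\gamma_{2i-1}-\gamma_{2i}$.

Conjugation by $V_j$ preserves the linear span of the $\gamma$'s. So does conjugation by $Z_0\hat\sigma_B$, which is a product of invertible elements of this span. Hence $\langle L'|=\langle L|Z_0\hat\sigma_B$ and $|R\rangle$ are annihilated by $n$-dimensional subspaces $W_L$ and $W_R$ of the span.

By Eq. (9), $\langle L'|R\rangle\ne0$ for large polygons. An element of $W_L\cap W_R$ would then have zero anticommutator with every $\gamma_j$, so it vanishes. The span is therefore $W_L\oplus W_R$.

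In an even product of fermions, split the first factor accordingly and anticommute its $W_R$ part to the right end. This is the row expansion of a Pfaffian. Consequently the average $\omega(\hat\sigma_B\,\cdot\,)/\omega(\hat\sigma_B)$ of such a product is the Pfaffian of the pair values

$$g(\psi,\psi')=\omega(\hat\sigma_B\psi\psi')/\omega(\hat\sigma_B).$$

**Step 4: the pair values.** Exchange $x_j$ and $x_{j+1}$, and put $\Delta=x_j-x_{j+1}$. By Eq. (8), the new fermions are

$$\tilde\psi_j=C\psi_j+S\psi_{j+1},\qquad \tilde\psi_{j+1}=S\psi_j+C\psi_{j+1}, \tag{11}$$

and the others are unchanged. Here $(C,S)=(c(\Delta),s(\Delta))$ for odd $j$, and $(C,S)=(d(\Delta),-ks(\Delta))$ for even $j$. Note that $S\ne0$.

The functions $E_j$ obey exactly the same rule. Put $p=x-x_j$ and $q=x-x_{j+1}$, so that $\Delta=q-p$. After common factors are cancelled, the required relations are the Jacobi addition formulas

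$$s(p)d(q)=c(\Delta)d(p)s(q)-s(\Delta)c(q),\qquad c(p)=c(\Delta)c(q)-s(\Delta)s(q)d(p)$$

for odd $j$, and

$$s(p)c(q)=d(\Delta)c(p)s(q)-s(\Delta)d(q),\qquad d(p)=d(\Delta)d(q)-k^2s(\Delta)s(q)c(p)$$

for even $j$.

We claim that $D_{ij}=g(\psi_i,\psi_j)-G(E_i,E_j)$ tends to zero for all $i,j$ and all orderings.

The function $E_1$ has residue $1$ at $x_1$. With $\delta=x_1-x_2$, the function $E_2$ has residues $-c(\delta)/s(\delta)$ at $x_1$ and $1/s(\delta)$ at $x_2$. Hence

$$G(E_1,E_1)=-1,\qquad G(E_1,E_2)=1,\qquad G(E_2,E_1)=-1.$$

Equations (8)–(10) give the same limits for $g$. This proves the claim for $D_{11}$, $D_{12}$ and $D_{21}$.

For $i<j$ we use induction on $i+j$. If $j\ge i+2$, write $\psi_j=(\tilde\psi_{j-1}-C\psi_{j-1})/S$, using the exchange of $x_{j-1}$ and $x_j$. This exchange leaves $\psi_i$ unchanged. If $j=i+1\ge3$, lower the index $i$ in the same way, which leaves $\psi_j$ unchanged. The case $i>j$ is symmetric. The diagonal entries then follow by induction from

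$$\tilde D_{jj}=C^2D_{jj}+CS(D_{j,j+1}+D_{j+1,j})+S^2D_{j+1,j+1}.$$

Finally, by Eq. (11), the fermions and the functions of a second ordering are the same linear combinations of those of the first. So $g\to G$ also for two fermions from different words. Together with Steps 2 and 3, this proves Theorem 1. ∎

For fixed angles, the right side of Eq. (6) is analytic in $k'^2=M^8$ near $k'=0$. On every lattice considered here we therefore have

$$\langle\sigma_A\rangle=a_0M+a_1M^9+a_2M^{17}+\cdots, \tag{12}$$

and the series converges near the critical point. Griffiths' inequality $\langle\sigma_A\rangle\ge M\langle\sigma_{A\setminus\{v\}}\rangle$ shows that $a_0>0$.

We will need one explicit case. Take three sites whose words are empty, $(\alpha,\alpha)$ and $(\alpha,\alpha,\alpha',\alpha')$. By Eqs. (8) and (10), their product is $\hat\sigma_B\psi_3\psi_4$, so the ratio is $G(E_3,E_4)$. The symmetric term $c(x-y)$ contributes nothing, since $\psi_3$ and $\psi_4$ anticommute.

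Shift $\alpha'$ to $0$ and $\alpha$ to $\Delta$, and write $s,c,d$ for the values at $\Delta$. The residues in $x$ give $-H(y)/k$, where

$$H(y)=-\frac{s(y)+c\,s(\Delta-y)}{s^2}+\frac ds\,c(\Delta-y)\,d(\Delta-y).$$

The residues in $y$ then give

$$-k^2G(E_3,E_4)=\frac{H'(0)+cH'(\Delta)}{s^2}+\frac{2cd\,H(0)-d(c^2+1)H(\Delta)}{s^3}.$$

Simplifying with Eq. (2), we obtain

$$\langle\sigma_1\sigma_2\sigma_3\rangle=M\left[1-\frac{k^2\,d(\Delta)}{(1+d(\Delta))^2}\right]. \tag{13}$$

By continuity this also holds at $\Delta=0$.

## 3. The odd spin correlation calculation of honeycomb lattice

Let $K_1,K_2,K_3>0$ be the couplings. Put $c_i=\cosh2K_i$, $s_i=\sinh2K_i$ and $z_i=e^{-2K_i}$. The ordered phase is $k<1$, where [4]

$$k^2=\frac{c_1^2+c_2^2+c_3^2+2c_1c_2c_3-1}{(s_1s_2s_3)^2}.$$

Define $\xi_i\in(0,\Omega)$ by $s(\xi_i)=s_i$. Equation (2) gives $d(\xi_1)=(c_1+c_2c_3)/(s_2s_3)$ and its cyclic permutations. The addition theorem then gives $c(\xi_1+\xi_2)=-c_3$, that is, $\xi_1+\xi_2+\xi_3=2\Omega$.

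The lattice is therefore Z-invariant, with three rapidities $\alpha_1<\alpha_2<\alpha_3$ such that

$$\alpha_3-\alpha_1=\xi_2,\qquad \alpha_2-\alpha_1=\Omega-\xi_3,\qquad \alpha_3-\alpha_2=\Omega-\xi_1.$$

Measured from a suitable site far below $A$, the coordinates satisfy $n_1-n_2+n_3=0$ on one sublattice and $n_1-n_2+n_3=2$ on the other. We choose words made of blocks $(\alpha_1,\alpha_2)$ and $(\alpha_3,\alpha_2)$. On the second sublattice these are followed by two letters from $\{\alpha_1,\alpha_3\}$.

Let $\mathcal R$ be the ring of polynomials in $c_i,s_i,1/s_i$ with rational coefficients. It contains $k^2$ and the $d(\xi_i)$. Call a pair of rapidities *mixed* if exactly one of them is $\alpha_2$. Equations (2) and (3) show the following.

- At the difference of an unmixed pair, the Laurent coefficients of $s$, $1/s$, $c$ and $d$ lie in $\mathcal R$.
- At the difference of a mixed pair, the same holds for $ks$, $1/(ks)$, $kc$ and $d$.

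Suppose that $m$ of the first $j$ letters equal $\alpha_2$. The powers of $k$ in $E_j$ are then as follows.

| Case | Prefactor in Eq. (5) | Other factors, near $\alpha_1$ or $\alpha_3$ | Other factors, near $\alpha_2$ |
|---|---|---|---|
| $j=2m+1$ | $k^{-m}$ | $k^m$ | $k^{m+1}$ |
| $j=2m$, $x_j=\alpha_2$ | $k^{1-m}$ | $k^{m-1}$ | $k^{m}$ |
| $j=2m+2$, $x_j\ne\alpha_2$ | $k^{-m}$ | $k^m$ | $k^{m+1}$ |

Thus $E_j$ has coefficients in $\mathcal R$ at $\alpha_1$ and $\alpha_3$, and in $k\mathcal R$ at $\alpha_2$. The bracket in Eq. (6) has coefficients in $k^{-1}\mathcal R$ for mixed pairs, and in $\mathcal R$ otherwise. Every residue therefore lies in $\mathcal R$.

By Theorem 1, $\langle\sigma_A\rangle/M$ is one fixed element of $\mathcal R$ throughout the ordered phase. After multiplication by a power of $\prod_i(1-z_i^2)$, it is a Laurent polynomial in the $z_i$.

On the other hand, the low-temperature expansions of $\langle\sigma_A\rangle$ and $M$ converge for small $z_i$ [17]. Their coefficients stabilize in large boxes, where they come from ratios of integer polynomials with constant term $1$. So the Laurent polynomial is also a power series with integer coefficients. We have proved the following.

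**Theorem 2.** *For every finite odd set $A$ of the honeycomb lattice, there are an integer $n\ge0$ and a polynomial $P_A$ with integer coefficients such that, throughout the ordered phase,*

$$\langle\sigma_A\rangle=M\,\frac{P_A(z_1,z_2,z_3)}{[(1-z_1^2)(1-z_2^2)(1-z_3^2)]^n}. \tag{14}$$

In the isotropic case $z_c=2-\sqrt3$, so every critical amplitude $a_0$ lies in $\mathbb Q(\sqrt3)$.

As a check, take the three neighbours of a site in the isotropic lattice. Their words are $(\alpha_3,\alpha_2)$, $(\alpha_1,\alpha_2)$ and the empty word. With $f=s-c$, the $4\times4$ Pfaffian equals

$$1-\frac{f(2\Omega/3)+f(\Omega/3)^2}{s(\Omega/3)^2}.$$

Here $f(2\Omega/3)=-z$. The star–triangle relation gives $f(\Omega/3)^2=z/(1-z+z^2)$. Hence

$$\frac{\langle\sigma_1\sigma_2\sigma_3\rangle}{M}=1-\frac{4z^3}{(1-z)^3}=1-b(z)(1-M^8),\qquad b(z)=\frac{(1-z^2)^3}{4(1+z^3)}. \tag{15}$$

This agrees with the value given by the Callen identity [11, 18].

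Equation (1) amounts to freezing $b(z)$ at its critical value $3\sqrt3-5$. The magnetization $\tilde M$ obtained in [11] therefore satisfies exactly

$$1-\tilde M^8=\frac{b(z)}{b(z_c)}\,(1-M^8).$$

We next test Eq. (1) for an arbitrary triple $A$. The argument applies to both isotropic lattices, so let $q=3$ or $4$ be the coordination number. The *perimeter* of a set of sites is the number of bonds leaving it. Let $\ell$ be the least perimeter of a connected set containing at least two sites of $A$, and let $N_A$ be the number of such sets with perimeter $\ell$.

Expand the cumulants of the spins in linked clusters of reversed spins. The leading terms come from single connected sets, because a cluster of several sets has larger total perimeter than its union. A set containing two sites of $A$ contributes $4z^\ell$. A set containing all three contributes $(12-8)z^\ell$. Thus

$$\langle\sigma_A\rangle=M^3+4N_Az^\ell+O(z^{\ell+1}),\qquad M=1-2z^q+O(z^{q+1}).$$

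Since $\ell>q$, Eq. (1) forces $a=3/4$. Moreover $\frac34M+\frac14M^9-M^3=24z^{2q}+O(z^{2q+1})$. So Eq. (1) can hold identically only if

$$a=\tfrac34,\qquad \ell=2q,\qquad N_A=6. \tag{16}$$

On the honeycomb lattice, the connected sets of perimeter at most $6$ are the trees with at most four sites and the hexagon. The condition $\ell=6$ forces all distances in $A$ to be at least $3$.

A pair at distance $3$ lies in three of these sets if it consists of opposite corners of a hexagon, and in one otherwise. At most two pairs of $A$ are at odd distance. Hence $N_A=6$ means that one site is opposite to each of the other two.

This is the triple of Eq. (13) with $\Delta=\Omega/3$. There $d(\Delta)>1$, so the ratio is strictly larger than $1-k^2/4=\frac34+\frac14M^8$. **Equation (1) thus fails, as an identity in the temperature, for every triple of the isotropic honeycomb lattice.**

## 4. The odd spin correlation derivation of square lattice

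The square lattice has two rapidities. Their difference $\Delta$ and the modulus satisfy

$$k=\frac1{s_1s_2},\qquad s(\Delta)=s_1,\qquad c(\Delta)=c_1,\qquad d(\Delta)=\frac{c_2}{s_2}.$$

By Eq. (2), every residue in Eq. (6) is a polynomial in $c_i,s_i,1/s_i$ with rational coefficients. The low-temperature argument of Section 3 applies again. In addition, each Peierls contour crosses an even number of bonds of each type, so only the variables $u_i=e^{-4K_i}$ appear.

**Theorem 3.** *For every finite odd set $A$ of the square lattice, there are an integer $n\ge0$ and a polynomial $P_A$ with integer coefficients such that, throughout the ordered phase,*

$$\langle\sigma_A\rangle=M\,\frac{P_A(u_1,u_2)}{[(1-u_1)(1-u_2)]^n}. \tag{17}$$

In the isotropic case $u_c=3-2\sqrt2$, so every critical amplitude lies in $\mathbb Q(\sqrt2)$.

If $A$ lies on one diagonal, its words can be chosen with a single rapidity. The ratio is then a Laurent polynomial in $k=4z_1z_2/[(1-u_1)(1-u_2)]$. It is bounded as $k\to0$ and even in $z_1$, so it is a polynomial in $k^2=1-M^8$. The series (12) therefore terminates for every odd set on a diagonal.

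For three consecutive sites of a diagonal, Eq. (13) with $\Delta=0$ gives

$$\langle\sigma_{0,0}\sigma_{1,1}\sigma_{2,2}\rangle=\tfrac34M+\tfrac14M^9 \tag{18}$$

for any anisotropy. This is precisely the form of Eq. (1).

No other triple of the isotropic lattice has this form. By Eq. (16) we need $\ell=8$, so no two sites are adjacent. The connected sets of perimeter $8$ are the three-site chains and the $2\times2$ block, and each contains at most two non-adjacent sites.

A pair of diagonal neighbours lies in three of these sets. A pair at distance two in a row or column lies in one. If $A$ contains $n_d$ pairs of the first kind and $n_r$ of the second, then

$$3n_d+n_r=6,\qquad n_d\le2,\qquad n_d+n_r\le3.$$

This forces $n_d=2$ and $n_r=0$. **Equation (1) is therefore an identity on the isotropic square lattice if and only if the three sites are consecutive on a diagonal.**

The triple used in [11] consists of three neighbours of one site. It is the case $d(\Delta)=\coth2K$ of Eq. (13):

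$$\frac{\langle\sigma_1\sigma_2\sigma_3\rangle}{M}=1-\frac{1-u^2}{4}(1-M^8)=1-\frac{4u^2(1+u)}{(1-u)^3}. \tag{19}$$

This again agrees with the Callen identity. The magnetization relation of [11] is thus exactly

$$1-\tilde M^8=\frac{1-u^2}{1-u_c^2}\,(1-M^8).$$

Since $u^2<u_c^2=17-12\sqrt2\approx0.029$ in the ordered phase, the prefactor stays close to $1$. This explains the close agreement with Yang's formula observed there.

## 5. Conclusion and Discussion

All odd spin correlations of Z-invariant lattices with bounded angles are given by the finite formula (7). On the honeycomb and square lattices they are the magnetization times the rational functions in Eqs. (14) and (17). The triangular lattice is included, in the honeycomb variables, by summing over one sublattice. The restriction to odd sets is essential, since the elliptic integral in the energy does not cancel.

The two powers in Kaya's conjecture are the first two powers of the exact expansion (12). The conjecture itself is exact for the diagonal triple (18) and for no other triple of the two isotropic lattices.

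There is also a consequence for the random-cluster representation. For a local bond event $E$, the Edwards–Sokal coupling gives

$$\mathbb P(E,\ 0\leftrightarrow\infty)=\langle\sigma_0\,\mathbb P(E\mid\sigma)\rangle.$$

The factor $\mathbb P(E\mid\sigma)$ is an even polynomial in the spins, with coefficients polynomial in the $z_i$. Hence, conditionally on the origin lying in the infinite cluster, every local event on these two lattices has a probability that is a rational function of the bond parameters.

The derivation takes the value (4) of the magnetization as input, and it relies on planarity and the star–triangle relation. It gives no information on three-dimensional lattices or on non-zero magnetic field.

## References

[1] L. Onsager, Phys. Rev. 65 (1944) 117.

[2] C. N. Yang, Phys. Rev. 85 (1952) 808.

[3] S. Naya, Prog. Theor. Phys. 11 (1954) 53.

[4] R. J. Baxter, Phil. Trans. R. Soc. A 289 (1978) 315; *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982, Chapters 6, 7 and 11.

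[5] D. Chelkak, K. Izyurov, R. Mahfouf, *Universality of spin correlations in the Ising model on isoradial graphs*, arXiv:2104.12858. The elliptic modulus used there is our $k'$.

[6] D. A. Pink, Can. J. Phys. 46 (1968) 2399.

[7] R. J. Baxter, J. Phys. A 8 (1975) 1797; I. G. Enting, J. Phys. A 10 (1977) 1737; R. J. Baxter, T. C. Choy, Proc. R. Soc. A 423 (1989) 279.

[8] J. H. Barry, C. H. Múnera, T. Tanaka, Physica A 113 (1982) 367; J. H. Barry, T. Tanaka, M. Khatun, C. H. Múnera, Phys. Rev. B 44 (1991) 2595.

[9] O. Foda, M. Jimbo, T. Miwa, K. Miki, A. Nakayashiki, *Vertex operators in solvable lattice models*, arXiv:hep-th/9305100.

[10] R. Gheissari, C. Hongler, S. C. Park, *Ising model: local spin correlations and conformal invariance*, arXiv:1312.4446.

[11] T. Kaya, *Relevant alternative analytic average magnetization calculation method for the square and the honeycomb Ising lattices*, arXiv:2103.08470.

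[12] B. Kaufman, Phys. Rev. 76 (1949) 1232.

[13] R. J. Baxter, I. G. Enting, J. Phys. A 11 (1978) 2463.

[14] C. Boutillier, B. de Tilière, K. Raschel, *The Z-invariant Ising model via dimers*, Probab. Theory Relat. Fields 174 (2019) 235.

[15] B. de Tilière, *Quadri-tilings of the plane*, Probab. Theory Relat. Fields 137 (2007) 487. The completion is constructed in the proof that a finite piece embeds in a periodic tiling.

[16] S. Elnitsky, *Rhombic tilings of polygons and classes of reduced words in Coxeter groups*, J. Combin. Theory A 77 (1997) 193.

[17] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017, Chapter 5.

[18] S. V. Semkin, V. P. Smagin, Fiz. Tverd. Tela 63 (2021) 1084.
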